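\documentclass[aps,secnumarabic,eqsecnum,nobibnotes,amsmath,amssymb,prd]{revtex4}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\begin{document}
\title{\large\bf Three Generations of SUSY Standard Model with Integer Charges\\ at Every Mass Level of the Heterotic String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exactly solvable four dimensional $N=1$ string with three generations of quarks and leptons is obtained from the twenty six dimensional bosonic string. The right movers are nine $N=2$ minimal models. The left movers are the lattices $\sqrt3E_8$ and $A_2$ and a $Z_3$ orbifold of the Coxeter-Todd lattice. A ternary code with five generators joins them. The Standard Model appears at level three with $\sin^2\theta_W=3/8$ and without $SU(5)$. Every colour singlet of the string, massless or massive, has integer electric charge. There are no massless adjoints, sextets, $(3,2)_{-5/6}$ leptoquarks or chiral exotics. The Fayet-Iliopoulos term is cancelled along a direction which is flat to all orders. In the resulting vacuum the connected gauge group is exactly $S(U(3)\times U(2))$, and exactly three quark doublets are massless. An index formula shows that the number of generations is a multiple of three for every code of this kind.
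\end{abstract}
\maketitle

\section{Introduction}

Deo~\cite{Deo} has proposed that a four dimensional superstring, descending from the bosonic string, gives the supersymmetric Standard Model with three generations after a $Z_3$ Wilson loop breaking. In this paper we construct a string which does this and which also keeps the quantisation of electric charge, a property that Wilson loops normally destroy. Let $G=S(U(3)\times U(2))$ be the Standard Model group as it sits in $SU(5)$. We shall establish the following.

\begin{enumerate}
\item[(a)] The string is a modular invariant rational conformal field theory with $N=1$ space-time supersymmetry and no tachyon. Its gauge algebra is
\begin{equation}
su(3)_3\oplus su(2)_3\oplus u(1)_Y\oplus u(1)^4\oplus su(3)'_1,\label{alg}
\end{equation}
where the numerical subscripts are levels. At the string scale $\sin^2\theta_W=3/8$.
\item[(b)] Every perturbative state, at every mass level, is a representation of $G$. Hence all colour singlets have integer electric charge. No confining hidden force is needed for this.
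\item[(c)] The net chiral spectrum is three generations. Under $G$, each massless chiral multiplet is a singlet, one of the five representations of a generation, or a conjugate of one of these. Only the dilaton multiplet is neutral under the whole of (\ref{alg}).
\item[(d)] There is a supersymmetric vacuum, to all orders of perturbation theory, whose connected gauge group is $G$ itself. It has three massless quark doublets and no massless mirror quark doublet.
\item[(e)] The string belongs to a family labelled by ternary codes. Throughout the family (b) holds and the net number of quark doublets is divisible by three.
\end{enumerate}

The action of \cite{Deo} is world sheet supersymmetric for both left and right movers. Dixon, Kaplunovsky and Vafa~\cite{DKV} showed that critical strings of that kind cannot contain the quarks and leptons. We therefore take the heterotic route, and use none of the intermediate steps of \cite{Deo}.

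Many three generation heterotic models are known, some with the exact spectrum of the minimal supersymmetric model~\cite{BD,BHOP,Mini}. They have $SU(3)\times SU(2)$ at level one. Wen and Witten~\cite{WW} found that Wilson loops then produce fractional charges. Schellekens~\cite{Sch} proved that, at level one with $\sin^2\theta_W=3/8$, property (b) forces $SU(5)$ to be unbroken. The fractional charges can be made massive~\cite{Assel}. They can also be tied to a hidden group, as in the recent asymmetric orbifolds of Liu and Ramos-S\'anchez~\cite{LRS}, whose benchmark model has 72 massless fractionally charged components. Outside the heterotic string, charge quantisation occurs in orientifolds and in F-theory~\cite{DHS,Cvetic}, but there the value $3/8$ is not automatic.

Schellekens also observed that higher levels escape his theorem. Kakushadze and Tye built three generation grand unified strings at level three~\cite{KT}. Their adjoint Higgs field is a modulus, so breaking the unified group with it leaves a massless colour octet and weak triplet. Lykken~\cite{Lykken} announced a free fermion model with three generations and no fractional charges. We have no full account of that model to compare with, and we claim no priority for (b) taken alone. Gato-Rivera and Schellekens~\cite{GS} later wrote that they knew of no higher level model of this kind without a unified group, and warned that higher levels admit unwanted tensor representations. To our knowledge, the present string is the first for which (a)--(d) are shown to hold together.

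Like Casher, Englert, Nicolai and Taormina~\cite{CENT}, we start from the bosonic string. Four of its twenty six dimensions are space-time. The remaining central charge is divided as
\begin{equation}
c_L=22=8+2+12,\qquad c_R=22=8+5+9.\label{cc}
\end{equation}
On the right we use the covariant lattice method~\cite{LLS} and Gepner's model $1^9$~\cite{Gepner}. Three generation lattice models at level one were found by Beye, Kobayashi and Kuwakino~\cite{BKK}. On the left, twelve bosons are replaced by an orbifold without currents. This is the rank reduction of the CHL strings~\cite{CHL}, in the form given by H\"ohn for holomorphic theories~\cite{Hohn}. The new ingredients are the gluing of these pieces by a code, the particular code (\ref{code}), and the analysis which follows.

\section{Supersymmetry}

The three right moving pieces in (\ref{cc}) are $E_8$ and $D_5$ at level one, and nine free bosons $\varphi_\alpha$. Each $\varphi_\alpha$ is an $N=2$ minimal model with $c=1$ and supercurrents $e^{\pm i\sqrt3\varphi_\alpha}$. Put $v=(1,0,0,0,0)$, $s=(\frac12,\frac12,\frac12,\frac12,\frac12)$ and $\one=(1,\dots,1)\in\mathbb Z^9$. Let $R$ be the even lattice of rank 14 generated by the roots of $D_5$ and by
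\begin{equation}
(v;\sqrt3\,\hat e_\alpha),\quad \alpha=1,\dots,9,\qquad\qquad \gamma=\Big(s;\frac{\one}{2\sqrt3}\Big),\label{R}
\end{equation}
where the $\hat e_\alpha$ are unit vectors.

We use the bosonic string map~\cite{LLS,Gepner} in the following form. Take a modular invariant bosonic string whose right moving chiral algebra contains $E_8$ and the lattice algebra of $R$. Delete $E_8$, and replace the $D_5$ characters $(o,v,s,c)$ by the light cone $SO(2)$ characters $(v,o,-c,-s)$. The result is a modular invariant heterotic string. The first nine vectors in (\ref{R}) ensure world sheet supersymmetry, and $\gamma$ gives the space-time supercharge.

Without $\gamma$, the generators span the even sublattice of $\mathbb Z^5\oplus(\sqrt3\mathbb Z)^9$, of determinant $4\cdot3^9$. The vector $\gamma$ has order six modulo this lattice, so $\det R=3^7$. For $u\in\mathbb Z^9$ with $\sum u_\alpha\equiv0 \pmod 3$, define
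\begin{equation}
r(u)=(x;u/\sqrt3),\qquad x=0\ \text{if $\textstyle\sum u_\alpha$ is even},\qquad x=v\ \text{if it is odd}.
\end{equation}
These vectors lie in $R^*$, and $r(\one)\in R$. Modulo integers,
\begin{equation}
r(u)\cdot r(u')\equiv \tfrac13\,u\cdot u',\qquad \tfrac12\,r(u)^2\equiv-\tfrac13\,u\cdot u .\label{Rform}
\end{equation}
This form is nondegenerate on $\one^\perp/\one$, where $\one^\perp\subset\F^9$. That group has order $3^7$, so it is all of $R^*/R$.

In the Neveu-Schwarz sector the $D_5$ class $o$ gives a massless state only when the nine bosons are in their vacuum. The class $v$ gives scalars with
\begin{equation}
\frac{\alpha'M^2}{4}=\frac{u\cdot u}{6}-\frac12+\text{oscillator number},
\end{equation}
where $\sum u_\alpha$ is an odd multiple of three. Since $u\cdot u\ge|\sum u_\alpha|\ge3$, there is no tachyon. A massless scalar has $u=\pm\sigma$, where $\sigma$ has three entries 1 and six entries 0. We call such a $\sigma$ a \emph{triple}, and identify it with a subset of three of the nine factors. Thus massless vector multiplets have the class $u=0$, and massless chiral multiplets have one of the 84 triples as their class.

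\section{The left movers}

The first two left moving pieces in (\ref{cc}) are the lattice theories of $\sqrt3E_8$ and $A_2$. A state of the first has momentum $\mu/\sqrt3$ with $\mu\in E_8$, and the momentum contributes $\mu^2/6$ to its conformal weight. The module is labelled by $\mu$ modulo $3E_8$. A module of the second is labelled by a triality $t\in\F$, and has lowest weight $0$ or $1/3$.

The Coxeter-Todd lattice $K_{12}$ has minimal norm 4 and determinant $3^6$. Its dual has 756 minimal vectors, of norm $4/3$. It has an automorphism $\theta$ of order three without fixed vectors, which acts trivially on $K_{12}^*/K_{12}$~\cite{CS}. The third piece, $K$, is the $\theta$ invariant subalgebra of the lattice theory of $K_{12}$. It has $c=12$ and no currents.

We quote the following from Chen, Lam and Shimakura (Section 2.3 of \cite{CLS}). The algebra $K$ is rational and has $3^8$ irreducible modules $K_k$. They are all simple currents and form the group $\F^8$. The function $3h(K_k)$ modulo 3, where $h$ is the lowest weight, is a nondegenerate quadratic form of minus type. The modules are the summands of the $3^6$ untwisted and $2\cdot3^6$ twisted modules of the lattice theory.

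We need their low lying states. Each twisted module has a single ground state, of weight $12/18=2/3$. The untwisted modules have no state with $0<h<2/3$, and their states with $h=2/3$ are the 756 minimal vectors. Two minimal vectors in one coset of $K_{12}$ make an angle of at least $120^\circ$. So a coset contains at most one $\theta$ orbit of them, and this orbit gives one state in each eigenspace of $\theta$. There are therefore $756+2\cdot729=2214$ states of weight $2/3$, all in different modules $K_k$. A form of minus type on $\F^8$ takes each nonzero value $3^7+3^3=2214$ times. We conclude that
\begin{equation}
\begin{array}{ll}
h\equiv 2/3:&\text{the lowest weight is $2/3$, with exactly one ground state},\\
h\equiv 1/3:&\text{the lowest weight is at least $4/3$},\\
h\equiv 0,\ k\ne0:&\text{the lowest weight is at least $1$}.
\end{array}\label{Kweights}
\end{equation}

\section{Gluing and modular invariance}

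A joint class of the three lattices is written $w=(u|\mu|t)$. It lies in the 18 dimensional space $\F^9\oplus E_8/3E_8\oplus\F$, on which we put the nondegenerate form
\begin{equation}
\langle w,w'\rangle=u\cdot u'-\mu\cdot\mu'+tt'\pmod 3.\label{form}
\end{equation}
By (\ref{Rform}), the spin $h_L-h_R$ of the class $w$ is $\langle w,w\rangle/3$ modulo integers.

Let $\cC$ be a five dimensional self-orthogonal code in this space which contains $(\one|0|0)$. Adjoining its words to $\sqrt3E_8\oplus A_2\oplus R(-1)$ gives an even lattice $\Lambda$ of signature $(10,14)$, with
\begin{equation}
\Lambda^*/\Lambda=\cC^\perp/\cC\cong\F^8 .
\end{equation}
By Milgram's formula the Gauss sum of this quadratic space is $81\,e^{2\pi i(10-14)/8}=-81$. So it is of minus type, like the space of $K$ modules. In eight dimensions the type determines the form, and is unchanged by reversing its sign. Hence there is a linear isomorphism $w\mapsto k(w)$ with
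\begin{equation}
h(K_{k(w)})\equiv-\tfrac13\langle w,w\rangle\pmod 1.\label{match}
\end{equation}
Nothing below depends on which one is chosen. Omitting the right moving $E_8$, the internal theory is
\begin{equation}
\mathcal H=\bigoplus_{w\in\cC^\perp/\cC}\mathcal F_{\Lambda+w}\otimes K_{k(w)},\label{H}
\end{equation}
where $\mathcal F_{\Lambda+w}$ is the Fock space with momenta in $\Lambda+w$. This is an extension by a group of mutually local simple currents of integer spin and odd order, so it is a conformal field theory~\cite{SY}.

Its partition function is $\sum_w Z_w\,\chi_{k(w)}$, where $Z_w$ and $\chi_k$ are the characters of the two factors. With $E_8$ restored we have $c_L=c_R$, so (\ref{match}) gives invariance under $T$. Under $S$, the $Z_w$ transform by the finite Fourier matrix of the bilinear form on $\Lambda^*/\Lambda$. The $\chi_k$ transform by the Fourier matrix of their own bilinear form, because all modules are simple currents and the nonvacuum weights are positive~\cite{EMS}. By (\ref{match}) these two unitary matrices are complex conjugates. The sum is therefore modular invariant, and the map of Section 2 turns it into a supersymmetric heterotic string.

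\section{Physical states}

A massless state has total left moving weight one. If this weight comes from a space-time oscillator, the class must be $(u|0|0)\in\cC$. The class $u=0$ gives the supergravity and dilaton multiplets. There is no further supersymmetry provided $\cC$ has no word $(\sigma|0|0)$.

Otherwise the internal left moving weight is one. Let $u$ be zero or a triple, so that $u\cdot u\equiv0$. By (\ref{Kweights}), the $K$ part has weight $2/3$, $0$ or $1$. The complete list of possibilities is as follows.
\begin{enumerate}
\item[(i)] $\mu$ is a root of $E_8$, $t=0$, and $(u|\mu|0)\in\cC^\perp$.
\item[(ii)] $\mu=0$, the $A_2$ state is a triplet or antitriplet, and $(u|0|t)\in\cC^\perp$.
\item[(iii)] The $K$ state is the vacuum, so $(u|\mu|t)\in\cC$. Here either $\mu^2=6$ and $t=0$, or $\mu^2=4$ and $t=\pm1$, or the state is one of the ten Cartan currents or six $A_2$ roots.
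\item[(iv)] $\mu=0$, $t=0$, the $K$ state has weight one, and $(u|0|0)$ is in $\cC^\perp$ but not in $\cC$.
\end{enumerate}
In (i) and (ii), equation (\ref{match}) selects a $K$ module with $h\equiv2/3$. By (\ref{Kweights}), each such state occurs exactly once. The spectrum is thus reduced to counting triples.

\section{Gauge symmetry and the SUSY Standard Model}

Decompose $E_8$ under $SU(3)\times SU(2)\times SU(6)$,
\begin{equation}
248=(8,1,1)+(1,3,1)+(1,1,35)+(1,2,20)+\big[(3,2,6)+(\bar3,1,15)+\text{c.c.}\big].
\end{equation}
Write $e_1,\dots,e_6$ for the weights of the $6$, with $\sum e_i=0$. Take the hypercharge to be $Y=\frac16(1,1,1,1,1,-5)$ in $su(6)$. For distinct $i,j\le5$ the roots have the following $SU(6)$ weights and quantum numbers:
\begin{equation}
\begin{array}{lll@{\qquad\qquad}lll}
Q_i&e_i&(3,2)_{1/6}&D_{ij}&e_i+e_j&(\bar3,1)_{1/3}\\
U_i&e_i+e_6&(\bar3,1)_{-2/3}&L_{ij}&e_i+e_j+e_6&(1,2)_{-1/2}\\
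E_i&e_i-e_6&(1,1)_{1}&\phi_{ij}&e_i-e_j&(1,1)_0\\
X&e_6&(3,2)_{-5/6}&&&
\end{array}\label{roots}
\end{equation}
These, their negatives, and the eight roots of $SU(3)\times SU(2)$ are all the roots.

From now on we consider codes whose words are distinguished by their first parts $u$, and whose $E_8$ parts lie in the root lattice $A_5$ of $SU(6)$. Such an $E_8$ part is a vector $y\in\F^6$ with zero sum, and $e_i\cdot y=y_i$. This is the family referred to in (e).

The roots of $SU(3)\times SU(2)$ are orthogonal to $A_5$, so by (i) they are currents. Their momenta have norm $2/3$, so the level is three. The hypercharge current is $\sqrt3\,Y\cdot i\partial X$, and its level is $k_Y=2\cdot3Y^2=5$. Hence
\begin{equation}
(k_3,k_2,k_Y)=(3,3,5),\qquad \sin^2\theta_W=\frac{k_2}{k_2+k_Y}=\frac38 .
\end{equation}

We can now prove (b). A representation of the Lie algebra belongs to $G$ exactly when its weights satisfy
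\begin{equation}
\tfrac13\,r+T_3+Y\in\mathbb Z,\label{quant}
\end{equation}
where $r$ is the colour triality. Every root in (\ref{roots}), and every root of $SU(3)\times SU(2)$, satisfies this condition. The condition is additive, and the roots generate $E_8$. In (\ref{H}) the Standard Model weight of any state is determined by its vector $\mu$, and $\mu$ always lies in $E_8$. So (\ref{quant}) holds for the whole spectrum. The chiral field which enforces it has momentum $\sqrt3$ times the root $X$, and its weight is three. At level one the corresponding field has weight one and is a gauge boson of $SU(5)$.

We next choose the code. Name the nine right moving factors $\so,\sa_\pm,\sbb_\pm,\scc_\pm,\sd_\pm$. For each of the four pairs $p$, let $\tau_p$ be the triple $\{\so,p_+,p_-\}$. Let $u_*$ have entry $0$ on $\so$ and entry $\pm1$ on every $p_\pm$. The generators are
\begin{equation}
\begin{array}{l@{\;=\;(\,}c|rrrrrr|c@{\,)}}
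w_\sa&\tau_\sa&0&-1&-1&1&1&0&1\\
w_\sbb&\tau_\sbb&1&1&-1&-1&0&0&1\\
w_\scc&\tau_\scc&1&-1&1&0&-1&0&1\\
w_\sd&\tau_\sd&1&1&1&0&0&0&0\\
w_*&u_*&-1&-1&-1&1&1&1&1
\end{array}\label{code}
\end{equation}
and their middle parts are called $y_\sa,y_\sbb,y_\scc,y_\sd,y_*$. The five first parts are independent, and the first four generators add up to $(\one|0|0)$. For distinct $p,q\in\{\sa,\sbb,\scc\}$, the form (\ref{form}) gives, modulo three,
\begin{gather}
\langle w_p,w_p\rangle=3-4+1,\qquad \langle w_p,w_q\rangle=1+1+1,\qquad \langle w_p,w_\sd\rangle=1-1,\qquad\langle w_\sd,w_\sd\rangle=3-3,\nonumber\\
\langle w_*,w_p\rangle=0-1+1,\qquad \langle w_*,w_\sd\rangle=0+3,\qquad \langle w_*,w_*\rangle=8-6+1 .
\end{gather}
All of these vanish, so the code is self-orthogonal.

A word involving $w_*$ takes different values on the two members of each of the four pairs. Its first part therefore cannot be a triple. Any other word is constant on each pair, so if its first part is a triple, that triple is some $\tau_p$. Hence the only words whose first part is a triple are $w_\sa,w_\sbb,w_\scc,w_\sd$. None has the form $(\sigma|0|0)$, and the supersymmetry is exactly $N=1$.

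To a weight $\mu$ we assign the label
\begin{equation}
\kappa(\mu)=(n;\nu)=(\mu\cdot y_\sa,\ \mu\cdot y_\sbb,\ \mu\cdot y_\scc,\ \mu\cdot y_\sd;\ \mu\cdot y_*)\pmod 3 .
\end{equation}
The labels of $e_1,\dots,e_6$ are the six middle columns of (\ref{code}). A root is a current exactly when its label vanishes. Table~\ref{tab} below shows that this never happens for the roots (\ref{roots}). In particular $\kappa(X)=(0,0,0,0;1)$. Since $y_*\equiv y_\sd+6Y$, the word $w_*$ contains a $Z_3$ Wilson loop in the hypercharge direction, and this is what breaks $SU(5)$. Case (ii) gives no currents because $w_\sa$ has $t\ne0$, and case (iv) is empty for $u=0$. Case (iii) gives the Cartan currents and the roots of a level one $su(3)'$. The gauge algebra is thus (\ref{alg}), and (a) is proved.

\section{Replication of families}

We first treat an arbitrary code of the family. Let $M(\mu)$ be the number of chiral multiplets of type (i) with root $\mu$. It is the number of triples with $\sigma\cdot u\equiv\mu\cdot y$ for every word $(u|y|t)$. With $\omega=e^{2\pi i/3}$ and $P=\sum_\alpha\omega^{u_\alpha}$,
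\begin{equation}
M(\mu)=\frac1{3^5}\sum_{(u|y|t)\in\cC}f(u)\,\omega^{-\mu\cdot y},\qquad f(u)=\sum_\sigma\omega^{\sigma\cdot u}=\frac{P^3-3|P|^2+18}{6}.
\end{equation}
Only the imaginary part of $f$ contributes to $M(\mu)-M(-\mu)$. Because $u\cdot\one\equiv0$, the numbers of entries of $u$ equal to $0$, $1$ and $2$ are congruent modulo three. If two of these numbers are equal, $P^3$ is real. The only remaining distribution is $(6,3,0)$, which means $u=\pm\sigma$ modulo $\one$. For $u=\sigma$ we have $P=6+3\omega$ and $\mathrm{Im}f=27\sqrt3/2$. Each word $w=(\sigma|y|t)$ gives rise to six words, namely $\pm w$ plus the multiples of $(\one|0|0)$. Adding their contributions, we obtain the index formula
\begin{equation}
M(\mu)-M(-\mu)=\sum_{(\sigma|y|t)\in\cC}[\mu\cdot y],\label{index}
\end{equation}
where $[x]\in\{0,\pm1\}$ is the residue of $x$ modulo three.

The states of types (ii)--(iv) have colour triality zero. So the multiplets $(3,2)$ are exactly those with weights $e_1,\dots,e_6$, and their net number is
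\begin{equation}
n_G=\sum_{(\sigma|y|t)\in\cC}\ \sum_{i=1}^6\,[y_i].
\end{equation}
Each inner sum is divisible by three, because $\sum y_i\equiv0$. This proves (e). For the code (\ref{code}) the four words contribute $0,0,0,3$, so $n_G=3$.

For the complete spectrum, give each triple the label $(\sigma\cdot\tau_\sa,\dots,\sigma\cdot\tau_\sd;\ \sigma\cdot u_*)$. Then $M(\mu)$ is the number of triples with label $\kappa(\mu)$. Writing $\pm$ for $\pm1$, the triples fall into three types:
\begin{equation}
\begin{array}{c|c|l|cc}
\text{type}&n\ \text{up to order}&\text{triples}&\ \nu=0\ &\ \nu=\pm\ \text{(each)}\\\hline
\text{I}&(0{+}{+}{+})&\tau_p,\ \text{or one member of each pair other than }p&3&3\\
\text{II}&({-}{-}{+}{+})&\so\ \text{and one member of each of two pairs}&2&1\\
\text{III}&({-}{+}\,0\,0)&\text{a whole pair and one member of another}&0&1
\end{array}\label{types}
\end{equation}
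The count is $4\cdot9+6\cdot4+12\cdot2=84$, as it should be. In type II the entries $-$ mark the two pairs used. In type III the entry $-$ marks the whole pair, and $+$ marks the single member.

No triple has $n=0$ or $n$ a permutation of $(0{-}{-}{-})$. The absence of $n=0$ removes the colour octet, the weak triplet, $X$, $\bar X$ and all the neutral states (iv). The other roots are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{\label{tab}The roots (\ref{roots}) other than $X$. Each entry gives $\nu$, followed by $M(\mu)/M(-\mu)$.}
\begin{tabular}{c|c|ccc}
$i$&$n$&$Q_i$&$U_i$&$E_i$\\\hline
1&$(0{+}{+}{+})$&$-$, 3/0&\ $0$, 3/0\ &$+$, 3/0\\
2&$({-}{+}{-}{+})$&$-$, 1/1&$0$, 2/2&$+$, 1/1\\
3&$({-}{-}{+}{+})$&$-$, 1/1&$0$, 2/2&$+$, 1/1\\
4&$({+}{-}00)$&$+$, 1/1&$-$, 1/1&$0$, 0/0\\
5&$({+}0{-}0)$&$+$, 1/1&$-$, 1/1&$0$, 0/0
\end{tabular}

\medskip
\begin{tabular}{c|c|cc|c|c}
$ij$&$n$ of $D_{ij},L_{ij}$&$D_{ij}$&$L_{ij}$&$n$ of $\phi_{ij}$&$\phi_{ij}$\\\hline
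12&$({-}{-}0{-})$&$+$, 0/3&\ $-$, 0/3\ &$({+}0{-}0)$&$0$, 0/0\\
13&$({-}0{-}{-})$&$+$, 0/3&$-$, 0/3&$({+}{-}00)$&$0$, 0/0\\
45&$({-}{-}{-}0)$&$-$, 0/3&$0$, 0/3&$(0{-}{+}0)$&$0$, 0/0\\
14&$({+}0{+}{+})$&$0$, 3/0&$+$, 3/0&$({-}{-}{+}{+})$&$+$, 1/1\\
15&$({+}{+}0{+})$&$0$, 3/0&$+$, 3/0&$({-}{+}{-}{+})$&$+$, 1/1\\
25&$(0{+}{+}{+})$&$0$, 3/0&$+$, 3/0&$({+}{+}0{+})$&$+$, 3/0\\
34&$(0{+}{+}{+})$&$0$, 3/0&$+$, 3/0&$({+}0{+}{+})$&$+$, 3/0\\
23&$({+}00{-})$&$+$, 1/1&$-$, 1/1&$(0{-}{+}0)$&$0$, 0/0\\
24&$(00{-}{+})$&$0$, 0/0&$+$, 1/1&$({+}{-}{-}{+})$&$+$, 1/1\\
35&$(0{-}0{+})$&$0$, 0/0&$+$, 1/1&$({+}{-}{-}{+})$&$+$, 1/1
\end{tabular}
\end{table}

Case (ii) requires the label $-t\,({+}{+}{+}0;+)$. It gives three antitriplets $\bar T$ of $su(3)'$, with $\mu=0$, and no triplet.

In case (iii) the words $w_\sa,w_\sbb,w_\scc$ give three triplets $T$, with $\mu=y_\sa,y_\sbb,y_\scc$. Each $\mu$ is unique, since distinct vectors congruent modulo $3E_8$ differ by a vector of norm at least 18. For the same reason a class contains at most three vectors of norm six. So $w_\sd$ gives exactly three singlets $S$, with triple $\tau_\sd$ and weights
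\begin{equation}
(-2,1,1,0,0,0),\qquad(1,-2,1,0,0,0),\qquad(1,1,-2,0,0,0).\label{S}
\end{equation}
The fields $T$, $\bar T$ and $S$ are all singlets of $G$. Summing the table, the massless matter charged under $G$ is
\begin{equation}
3\,(Q+U+D+L+E)+4(Q+\bar Q)+6(U+\bar U)+10(D+\bar D)+12(L+\bar L)+2(E+\bar E).\label{spec}
\end{equation}
This proves (c).

The anomalies give an independent check. The cubic anomalies of $su(3)$ and $su(3)'$ vanish, and the number of weak doublets, 60, is even. Put
\begin{equation}
A=y_\sa+y_\sbb+y_\scc=(2,-1,-1,0,0,0).
\end{equation}
In a sum of $SU(6)$ weights only the unpaired entries of the table contribute. The seven unpaired roots $D_{ij}$, taken with their signs, add up to $z=e_4+e_5$. Then
\begin{equation}
\mathrm{Tr}\,\mu=3\big[6e_1+3(e_1+e_6)+(e_1-e_6)+3z+2(z+e_6)+e_2+e_3-e_4-e_5\big]+3A=12A.\label{trace}
\end{equation}
The sum over colour triplets and antitriplets is $3[2e_1+(e_1+e_6)+z]=3A$. The sum over weak doublets is $3[3e_1+z+e_6]=3A$, and the sum over $su(3)'$ triplets and antitriplets is $A$. Multiplying by the index $\frac12$ and dividing by the levels $3,3,1$, all three give $\frac1{24}\mathrm{Tr}\,\mu$. This is the universality required by the Green-Schwarz mechanism. One $u(1)$ is anomalous. Hypercharge is not, since $Y\cdot A=0$.

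\section{The supersymmetric vacuum and concluding remarks}

We use two standard results. The superpotential $W$ is not renormalised in string perturbation theory~\cite{DS}. The anomalous $u(1)$ has a Fayet-Iliopoulos term, so that to leading order the abelian $D$-terms are
\begin{equation}
D=\sum_\Phi|\Phi|^2\mu_\Phi+\xi\,\mathrm{Tr}\,\mu,\label{D}
\end{equation}
where $\xi>0$ is of order $g^2$ in Planck units~\cite{DSW}.

We also need a selection rule. In the $\alpha$-th minimal model, the scalar of a multiplet with triple $\sigma$ has charge $\sigma_\alpha/3$, and its fermion has charge $\sigma_\alpha/3-1/6$. Picture changing alters this charge by integers. A term of $W$ is measured by an amplitude with two fermions and any number of scalars. Charge conservation therefore requires
\begin{equation}
\sum_{\text{fields}}\sigma_\alpha\equiv1\pmod3\qquad\text{for each of the nine }\alpha.\label{rule}
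\end{equation}
The use of such $R$ symmetries to protect flat directions goes back to~\cite{DS2,FINQ}.

Give expectation values to the three $\bar T$, whose triples involve only the pairs $\sa,\sbb,\scc$, and to the four singlets
\begin{equation}
\phi_{41}\{\so,\scc_+,\sd_+\},\qquad \phi_{51}\{\so,\sbb_+,\sd_+\},\qquad \phi_{25}\{\sa_-,\sbb_+,\sd_+\},\qquad \phi_{34}\{\sa_-,\scc_+,\sd_+\}.\label{vev}
\end{equation}
Their triples, shown in braces, follow from (\ref{types}) and Table~\ref{tab}. None of these seven fields contains $\sd_-$. By (\ref{rule}), every term of $W$ contains a field $\psi$ which does. A term can contribute to $W$ or $\partial W$ only if $\psi$ is its only field outside the seven, and then $\psi$ must be a singlet of $G$.

The singlets of type II have the triples $\{\so,p_-,q_-\}$ with $p,q\neq\sd$, or $\{\so,p_+,\sd_+\}$. So the only singlets of $G$ containing $\sd_-$ are one copy of $\phi_{25}$, one copy of $\phi_{34}$, and the three fields (\ref{S}). Each of these has a weight whose second or third component is positive. For the seven chosen fields, the second and third components are all nonnegative. The weights in such a term cannot add up to zero, and gauge invariance forbids it. Hence $W=\partial W=0$ to all orders, for arbitrary values of the seven fields.

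The four weights in (\ref{vev}) add up to $-A$. By (\ref{trace}) and (\ref{D}), all $D$-terms vanish at
\begin{equation}
|\phi_{41}|^2=|\phi_{51}|^2=|\phi_{25}|^2=|\phi_{34}|^2=12\,\xi,\qquad \bar T=\lambda\,\mathbb I_{3\times3},
\end{equation}
where $\lambda\neq0$ is any number of order $\sqrt\xi$. The matrix $\bar T$ breaks $su(3)'$ completely. The four weights are linearly independent, so they break $u(1)^4$ completely.

Higher order corrections to the twelve $D$-terms of the broken generators can be cancelled by a complexified gauge transformation. This follows from the implicit function theorem, because the Jacobian is the mass matrix of the twelve gauge bosons, which is invertible. Such a transformation preserves $W=\partial W=0$. The $D$-terms of $G$ vanish because the fields are singlets and $\mathrm{Tr}\,Y=0$. We thus have a supersymmetric vacuum with connected gauge group $G$. All the vertex operators satisfy (\ref{quant}), so (b) continues to hold in it.

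It remains to give mass to the four mirror quark doublets. Consider the couplings
\begin{equation}
\begin{array}{lll@{\qquad\qquad}lll}
\bar Q_4\{\sa_+,\sa_-,\sbb_-\}&\phi_{41}&Q_1\{\sbb_+,\scc_-,\sd_-\},&
\bar Q_2\{\so,\sbb_-,\sd_-\}&\phi_{25}&Q_5\{\scc_+,\scc_-,\sa_+\},\\
\bar Q_5\{\sa_+,\sa_-,\scc_-\}&\phi_{51}&Q_1\{\sbb_-,\scc_+,\sd_-\},&
\bar Q_3\{\so,\scc_-,\sd_-\}&\phi_{34}&Q_4\{\sbb_+,\sbb_-,\sa_+\}.
\end{array}\label{cubic}
\end{equation}
In each, the three roots $\mu_1,\mu_2,\mu_3$ add up to zero and the three triples partition the nine factors. The right moving correlator is then a nonzero correlator of free bosons.

The left moving correlator is also nonzero. Disjoint triples generate an isotropic subgroup of $R^*/R$. The left moving modules paired with this subgroup have integer weights and form a unitary chiral algebra. The three left moving vertex operators $J_1,J_2,J_3$ are currents of this algebra. The current $J_1$ and its adjoint generate an $su(2)$, under which $J_2$ has negative weight because $\mu_1\cdot\mu_2=-1$. Hence $[J_1,J_2]\ne0$. This commutator has the root and the class of $J_3^\dagger$, and there is only one such state. So the three point function does not vanish.

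Gauge invariance and (\ref{rule}) allow no other cubic coupling of $Q\bar Q$ to the fields (\ref{vev}). The four entries (\ref{cubic}) lie in different rows and columns of the $4\times7$ mass matrix. Its rank is therefore four at weak coupling, where higher terms are suppressed by further powers of $\sqrt\xi$. Exactly three quark doublets stay massless, with no mirror partner. This completes the proof of (d).

We have thus obtained, from the bosonic string, a supersymmetric three generation vacuum with the gauge group $S(U(3)\times U(2))$. It has the weak mixing angle and the charge quantisation of $SU(5)$, without its gauge bosons or its adjoint Higgs field. Statements (a)--(c) and (e) are exact on the world sheet, and (d) holds in string perturbation theory.

We have not shown that all the pairs $U\bar U$, $D\bar D$, $L\bar L$ and $E\bar E$ in (\ref{spec}) can be made heavy, leaving a single Higgs pair. In this respect the level one models of \cite{BD,BHOP,Mini} go further. Nor have we treated fermion masses, proton decay, the dilaton potential or supersymmetry breaking. It would be interesting to know whether the spectrum of those models can be combined with property (b).

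\end{document}
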